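# Ranks and Quantiles in Turnstile Streams: Tight Bounds in Accuracy and Confidence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hu, Jiang, Liu and Yu determined the space needed to answer one rank query with constant success probability in a turnstile stream over $[U]$, for mass bound $n\ge\log^2U$. We determine it for every $n$ and for failure probabilities $\delta$ down to $(2+\varepsilon U)^{-O(1)}$. We also obtain tight bounds for quantiles, for the median, and for all quantiles at once. In the main regime the cost of confidence is $\sqrt{\log(1/\delta)}$, which improves both the known upper bound and the known lower bound. For example, if $n=U^{\Theta(1)}$, $\delta=U^{-\Theta(1)}$ and $U^{-0.99}\le\varepsilon\le1/8$, each of these problems takes $\Theta(\varepsilon^{-1}\log^3U)$ bits.

## 1. Introduction

A stream of insertions and deletions defines a final vector $f\in\mathbb Z_{\ge0}^U$ on $[U]=\{0,\dots,U-1\}$, with mass $F=\|f\|_1\le n$. Write $f(I)=\sum_{u\in I}f_u$ and $R(x)=f([0,x))$. We study the following problems. Each must be solved with probability at least $1-\delta$ for every fixed input and query.

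- **Rank.** Given $x\in\{0,\dots,U\}$, estimate $R(x)$ within $\varepsilon F$.
- **Quantile.** Given $\phi\in[0,1]$, return $x\in[U]$ with $R(x)\le(\phi+\varepsilon)F$ and $R(x+1)\ge(\phi-\varepsilon)F$. **Median** is the case $\phi=1/2$.
- **All.** Estimate all ranks within $\varepsilon F$ simultaneously.

Up to one counter for $F$, Quantile is the select problem of [HJLY], and All is equivalent to answering all quantile queries simultaneously. Space is the number of bits of memory state, including the random seed, in the nonuniform model.

### Previous results

The dyadic approach is due to Cormode and Muthukrishnan [CM] and was refined by Luo, Wang, Yi and Cormode [LWYC]. For constant $\delta$, Bulánek, Kumar, Meka, Nelson and Sarlós [BKMNS] achieved $O(\varepsilon^{-1}\log^{3/2}U)$ words for Rank. They also proved that Quantile needs $\Omega(\varepsilon^{-1}\log^2U)$ bits when $n=U^{\Theta(1)}$ and $\varepsilon$ is not too small.

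The best previous result is the main theorem of Hu, Jiang, Liu and Yu [HJLY]. Put $L=\log(2+\varepsilon U)$. For $\delta=1/3$, $\varepsilon\le1/8$ and $n\ge\log^2U$, Rank takes
$$\Theta\Big(\min\Big\{\varepsilon^{-1}L^{3/2}\log\big(2+n\varepsilon/\sqrt L\big),\ \varepsilon^{-2}\log U\log n,\ \log\tbinom{U+n}{n}\Big\}\Big)$$
bits. Their algorithms also solve Quantile, for which their stated lower bound loses a factor $\log(1/\varepsilon)$. Independent repetition extends their algorithms to smaller $\delta$ and to All.

### The new result

**Theorem 1.** Fix a constant $K\ge2$. Let $U\ge2$, $n\ge1$, $0<\varepsilon\le1/8$ and $0<\delta\le1/3$. Put $L=\log(2+\varepsilon U)$ and
$$t=\begin{cases}\log(1/\delta)&\text{for Rank, Quantile and Median,}\\[2pt] \log(1/\delta)+\log\big(2+\frac1{\varepsilon^2L}\big)&\text{for All.}\end{cases}$$
If $t\le KL$, the optimal space is $\Theta(\Psi)$ bits, where
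$$\Psi=m\log\Big(2+\frac Um\Big)\log\Big(2+\frac nm\Big),\qquad m=\min\Big\{n,\ U,\ \frac t{\varepsilon^2},\ \frac{\sqrt{tL}}{\varepsilon}\Big\}.$$
The constants depend only on $K$. The upper bound is achieved by a linear sketch. The lower bound holds for all streaming algorithms, even on streams of length $\mathrm{poly}(nU)$ in which the vector is always nonnegative.

The bound of [HJLY] is the case of Rank with $\delta=1/3$ and $n\ge\log^2U$. For smaller $n$, Theorem 1 shows that the factor $\log n$ in their second term must become $\log(2+\varepsilon^2n)$.

The table compares the bounds when $U\le n\le U^{O(1)}$ and $U^{-0.99}\le\varepsilon\le1/\log U$. Entries are in units of $\varepsilon^{-1}\log^{5/2}U$ bits, up to constants.

| Problem | Previous lower bound | Previous upper bound | Theorem 1 (tight) |
|---|---|---|---|
| Rank, $\delta\ge U^{-O(1)}$ | $1$ | $\log(1/\delta)$ | $\sqrt{\log(1/\delta)}$ |
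| Quantile, $\delta=1/3$ | $\frac1{\log(1/\varepsilon)}+\frac1{\sqrt{\log U}}$ | $1$ | $1$, even for Median |
| All, $\delta=1/3$ | $1$ | $\log(1/\varepsilon)$ | $\sqrt{\log(1/\varepsilon)}$ |

**Scope.** We do not settle the range $t\gg L$. It includes deterministic algorithms, and All for $\varepsilon=U^{-1+o(1)}$. Our results concern space only. Unlike [HJLY], we use non-explicit seeds and make no claim about running time.

### Ideas and credit

The lower bound takes three ideas from [HJLY]: items that branch off the query's path in a trie, a monotonicity of digitwise information, and a packing into geometrically weighted layers (see also [BKMNS]). The new step is to correlate the query with the items, with strength $\lambda$, and to bound directly the relative entropy that this correlation leaves in the sketch (Lemma 3). This one inequality covers small error, large error and small $\delta$. It is in the spirit of the strong data processing argument of [HLPS]. The gain for All is a direct-sum effect of the kind found in [MWY].

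The main upper bound uses only two hash tables. A Count-Min row marks a small superset of the heavy dyadic intervals, using the search of [CM] and a union bound over subtrees as in [BCDH]. A single CountSketch row [CCF] then estimates interval masses. An interval that collides with a marked one is replaced by its two halves. This gives Gaussian tails without repetition.

## 2. Preliminaries

We write $\log$ for $\log_2$. Mutual information $I$ and relative entropy $\mathrm{KL}$ are in nats. Implicit constants may depend on $K$.

Put $\Lambda=\log(2+U/m)\ge1$. Since $1\le m\le\sqrt K L/\varepsilon$, we have $2+U/m\ge2^L/(\sqrt KL)$, and hence
$$\Lambda=\Omega(L).\tag{1}$$
For All, the hypothesis $t\le KL$ gives $\log(1/\varepsilon)=O(L)$. So for that problem
$$\log U=O(L).\tag{2}$$

An *$s$-bit linear sketch* uses public randomness $\rho$ to choose a homomorphism $A_\rho$ from $\mathbb Z^U$ to an abelian group, taking at most $2^s$ values on admissible inputs. It answers queries from $\rho$ and $A_\rho(f)$.

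Besides textbook inequalities, we use two results.

**Theorem A** ([JLY, Corollary 6.1.7(2) and Remark 6.2.5], in the form used in [HJLY]). There is an absolute constant $C$ with the following property. Consider a relation problem on a set $\mathcal X\subset\mathbb Z^N_{\ge0}$ of vectors of Euclidean norm at most $D$, where $D\geq1$. Suppose an $S$-bit algorithm solves it with failure probability at most $\delta$ on all strict turnstile streams of length at most $(2ND/\delta)^C$ that end in $\mathcal X$. Then an $O(S)$-bit linear sketch solves it with failure probability at most $3\delta$ on every vector in $\mathcal X$.

**Theorem B** ([MP, Theorem 4.1]). Let $\hat p$ be the median estimate of $p\in\mathbb R^U$ from a CountSketch with $r$ rows, $b\ge2$ columns and fully random hashing. Let $p^{\rm tail}$ be $p$ without its $b$ largest entries in absolute value. For every $u$ and $0<x\le r$,
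$$\Pr\Big[(\hat p_u-p_u)^2>\frac xr\cdot\frac{\|p^{\rm tail}\|_2^2}{b}\Big]\le2e^{-\Omega(x)}.$$

We use the Chernoff bound in the following form. If $S$ is a sum of independent $[0,1]$-valued variables, then
$$\Pr[S\ge x]\le\exp\big((e-1)\mathbb ES-x\big).\tag{3}$$

## 3. The lower bound

It suffices to treat Rank, Median and All. We first consider linear sketches.

### 3.1 A random walk that ends at the query

Let $k=48$, let $q$ be a positive multiple of $16$, and let $d=q\ell$ for an integer $\ell\ge1$. Identify $[k^d]$ with strings of $d$ digits in base $k$, most significant first. Write $v[j]$ for the $j$th digit of $v$, and $v[{<}j]$ for the digits before it. Split $\{1,\dots,d\}$ into consecutive groups $G_1,\dots,G_q$ of size $\ell$.

For $\lambda\in[0,1]$, put $\lambda_a=0$ for $a\le q/16$ and $\lambda_a=\lambda$ otherwise. The distribution $P_\lambda$ is defined as follows. Choose $T_a\in G_a$ for each $a$, and $V_1\in[k^d]$, all independently and uniformly. For $a=1,\dots,q$, obtain $V_{a+1}$ from $V_a$ by these rules:

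- Copy the digits before position $T_a$.
- With probability $\lambda_a$, set digit $T_a$ to $V_a[T_a]+1\bmod k$. Otherwise draw it uniformly.
- Draw all later digits uniformly.

The *items* are $V=(V_1,\dots,V_q)$, and the *query* is $X=V_{q+1}$.

**Lemma 2.** Fix $T=(T_1,\dots,T_q)$ and $b\le q+1$. Then $V_b$ is uniform. Given $V_b$, the strings $V_a$ with $a<b$ are independent, with the following law:

- $V_a[{<}T_a]=V_b[{<}T_a]$.
- With probability $\lambda_a$, digit $T_a$ is set to $V_b[T_a]-1\bmod k$. Otherwise it is uniform.
- The later digits are uniform.

*Proof.* The $T_a$ are increasing. So a tuple $(v_1,\dots,v_b)$ can occur only if $v_a[{<}T_a]=v_b[{<}T_a]$ for all $a<b$. Each such tuple has probability proportional to
$$\prod_{a<b}W_a(v_a[T_a],v_b[T_a]),\qquad W_a(y,z)=\frac{1-\lambda_a}{k}+\lambda_a\mathbf 1\{z\equiv y+1\bmod k\}.$$
Each matrix $W_a$ is doubly stochastic, and the claims follow. ∎

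**Lemma 3 (contraction).** Let $A$ map $[k^d]$ to an abelian group. Let $N$ be a finitely supported random group element, independent of $(T,V,X)$ and with the same law under $P_\lambda$ and $P_0$. Put $M=N+\sum_{a\le q}A(V_a)$. Then
$$\mathrm{KL}\big(P_\lambda^{\,T,X,M}\,\big\|\,P_0^{\,T,X,M}\big)\le\frac{32k\lambda^2}{d}\,I_{P_\lambda}(V;M\mid T,X).$$

*Proof.* Fix $T$ until the end of the proof. All mutual informations are under $P_\lambda$. Put $M_a=N+\sum_{b\le a}A(V_b)$ and
$$I_a(j)=I\big(V_a[j];M_a\ \big|\ V_a[{<}j]\big).$$

*Step 1: the relative entropy grows slowly.* Let $D_a$ be the relative entropy of the law of $(V_{a+1},M_a)$ under $P_\lambda$ with respect to its law under $P_0$. Then $D_0=0$.

The pair $\Gamma=(V_a[{<}T_a],M_a)$ is a function of $(V_a,M_{a-1})$. So its two laws have relative entropy at most $D_{a-1}$. Given $\Gamma$, the digit $V_{a+1}[T_a]$ has the uniform law $\mathsf u$ under $P_0$. Under $P_\lambda$ it has law $(1-\lambda_a)\mathsf u+\lambda_a\pi_\Gamma$, where $\pi_\Gamma$ is the conditional law of $V_a[T_a]+1\bmod k$. By $\mathrm{KL}\le\chi^2$ and Pinsker's inequality,
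$$\mathrm{KL}\big((1-\lambda_a)\mathsf u+\lambda_a\pi_\Gamma\,\|\,\mathsf u\big)\le k\lambda_a^2\|\pi_\Gamma-\mathsf u\|_2^2\le2k\lambda_a^2\,\mathrm{KL}(\pi_\Gamma\|\mathsf u).$$
Since $V_a$ is uniform, $\mathbb E\,\mathrm{KL}(\pi_\Gamma\|\mathsf u)=I_a(T_a)$. The remaining digits of $V_{a+1}$ are fresh under both laws. The chain rule therefore gives $D_a\le D_{a-1}+2k\lambda_a^2I_a(T_a)$, and so
$$D_q\le2k\lambda^2\sum_{a>q/16}I_a(T_a).\tag{4}$$

*Step 2: $I_{a+1}(j)\le I_a(j)$ whenever $a<q$ and $j>T_a$.* By Lemma 2, the pairs $(V_{a+1},M_{a-1})$ and $(V_a,M_{a-1})$ have the same law. Also by Lemma 2, given $V_{a+1}[{<}j]$, the string $V_a$ is independent of $(V_{a+1},M_{a-1})$. Since $M_{a+1}=M_{a-1}+A(V_{a+1})+A(V_a)$, data processing gives
$$I_{a+1}(j)\le I\big(V_{a+1}[j];\,M_{a-1}+A(V_{a+1})\ \big|\ V_{a+1}[{<}j]\big)=I_a(j).$$

*Step 3: the chain rule.* Known items can be subtracted from $M$, so
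$$I(V;M\mid X)=\sum_{a\le q}I(V_a;M_a\mid V_{a+1},\dots,V_{q+1})\ge\sum_{a\le q}\ \sum_{j>T_a}I_a(j).$$
For the inequality, expand $V_a$ into digits and drop the terms with $j\le T_a$. The strings $V_{a+1},\dots,V_{q+1}$ are generated from the first $T_a$ digits of $V_a$ and fresh randomness. They can therefore be removed from the conditioning in the remaining terms.

If $j\in G_b$ and $a<b$, then $j>T_a$, and repeated use of Step 2 gives $I_a(j)\ge I_b(j)$. Hence
$$I(V;M\mid X)\ge\sum_b(b-1)\sum_{j\in G_b}I_b(j).$$

Now average over $T$. The function $I_b(\cdot)$ depends only on $T_1,\dots,T_{b-1}$, so $\mathbb E\sum_{j\in G_b}I_b(j)=\ell\,\mathbb E I_b(T_b)$. Thus
$$I(V;M\mid T,X)\ge\frac d{16}\sum_{b>q/16}\mathbb E I_b(T_b).$$
The left side of the lemma is $\mathbb ED_q$, so (4) completes the proof. ∎

Let $Z=\#\{a\le q:V_a<X\}$. Call an outcome *low* if $Z\le q(\frac12+0.01\lambda)$, and *high* if $Z\ge q(\frac12+0.41\lambda)$.

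**Lemma 4.** Suppose $\lambda q\ge200$, and put $\gamma=3\exp(-\lambda^2q/20000)$. Then $P_0(\text{low})\ge1-\gamma$ and $P_\lambda(\text{high})\ge1-\gamma$.

*Proof.* Fix $T$. Put
$$p_a=P_0(V_a<X\mid X)=\sum_{j\ge T_a}X[j]\,k^{T_a-j-1},\qquad\mu=\sum_ap_a.$$
Then $\mu=\sum_jc_jX[j]/(k-1)$, where $0\le c_j\le1$ and $q-1\le\sum_jc_j\le q$. Since $X$ is uniform, $(q-1)/2\le\mathbb E\mu\le q/2$.

Given $X$, the variable $Z$ is a sum of $q$ independent indicators, by Lemma 2. Its conditional mean under $P_0$ is $\mu$. Under $P_\lambda$ it is
$$\mu+\lambda\sum_{a>q/16}\big(\mathbf 1\{X[T_a]\ne0\}-p_a\big)\ge\mu+\lambda\Delta,$$
where
$$\Delta=\sum_{a>q/16}\Big(\mathbf 1\{X[T_a]\ne0\}-\frac{X[T_a]+1}k\Big).$$
The terms of $\Delta$ are independent, lie in an interval of length $1$, and have mean $15/32$. So $\mathbb E\Delta>0.439q$.

Apply Hoeffding's inequality to $\mu$, to $\Delta$, and to $Z$ given $X$. Each deviates from its mean by more than $\lambda q/200$ in a given direction with probability at most $\gamma/3$. Outside the relevant events, $Z\le q/2+0.01\lambda q$ under $P_0$. Under $P_\lambda$ we get $Z\ge(q-1)/2+0.424\lambda q\ge q/2+0.41\lambda q$. ∎

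### 3.2 Packing many walks

**Proposition 5.** There are absolute constants $\delta_0>0$ and $q_0\in16\mathbb N$ with the following property. Let $q\ge q_0$ be a multiple of $16$, let $d$ be a positive multiple of $q$, and let $r\ge1$ be an integer. Suppose
$$8\varepsilon(2r-1)\le1,\qquad r\,100^d\le U,\qquad3rq\le n.$$
Let $\delta\le\delta_0$. Put $\kappa=\ln(1/\delta)$ for Rank and Median, and $\kappa=\ln(r/\delta)$ for All. Then every $s$-bit linear sketch for the problem satisfies
$$s=\Omega\Big(rd\,\min\Big\{q,\frac{\kappa}{\varepsilon^2r^2}\Big\}\log\Big(2+\frac n{rq}\Big)\Big).$$

*Proof.* Put $\lambda=\max\{8\varepsilon(2r-1),\sqrt{q_0/q}\}\le1$. Then $\lambda q\ge\lambda^2q\ge q_0$. We take $q_0\ge200$, so Lemma 4 applies. Let $J\ge1$ be the largest integer with $3rq\,64^{J-1}\le n$.

*The input.* Since $qrk^d+2\le r100^d\le U$, we can choose $qr$ disjoint blocks of $k^d$ consecutive coordinates inside $\{1,\dots,U-2\}$. Index them by $[q]\times[r]$.

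A *cell* is a pair $c=(j,i)\in[J]\times[r]$, and $j$ is its *layer*. Independently for each cell, draw a uniform bit $\theta_c$ and then draw $(T^c,V^c,X^c)\sim P_{\theta_c\lambda}$. Place the items and the query in block $(j\bmod q,\,i)$, and give each item weight $64^j$. The total mass is at most $n$.

Let $M$ be the sketch of the resulting vector. Order the cells by decreasing layer, breaking ties arbitrarily. Let $\Pi$ consist of $\rho$ and all pairs $(T^c,X^c)$. Let $V^{<c}$ denote the items of the cells before $c$. Put $O_c=(\Pi,M,V^{<c})$ and
$$D_c=\mathrm{KL}\big(\mathrm{law}(O_c\mid\theta_c=1)\,\big\|\,\mathrm{law}(O_c\mid\theta_c=0)\big).$$

*An upper bound on $\sum_cD_c$.* Condition on $\rho$, on $V^{<c}$, and on the pairs $(T,X)$ of the other cells. These are independent of cell $c$ and of $\theta_c$. Apply Lemma 3, taking $N$ to be the sketch of all other cells, and average. This gives
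$$D_c\le\frac{32k\lambda^2}d\,I(V^c;M\mid\Pi,V^{<c},\theta_c=1).$$
Given $(\Pi,V^{<c},V^c)$, the state $M$ is independent of $\theta_c$. Hence
$$I(V^c;M\mid\Pi,V^{<c})=I(V^c,\theta_c;M\mid\Pi,V^{<c})\ge\tfrac12I(V^c;M\mid\Pi,V^{<c},\theta_c=1).$$
The left sides sum to at most $H(M\mid\Pi)\le s$. Therefore
$$\sum_cD_c\le64k\lambda^2s/d.\tag{5}$$

*Telling low cells from high cells.* Fix a cell $c$ in layer $j$, and put $w=64^j$. Let $f^{(j)}$ be the sum of layers $0,\dots,j$. By linearity, $O_c$ determines its sketch.

The mass $F_0$ of $f^{(j)}$ is a fixed number, at most $1.02rqw$. Its mass $F_<$ to the left of the block of $c$ is also fixed, and $F_<\le F_0-qw$. Lighter cells put mass at most $qw\sum_{i\ge1}64^{-qi}\le w$ inside that block. So the rank of the query of $c$ in $f^{(j)}$ lies in $[F_<+wZ,\ F_<+wZ+w]$. Put
$$z=\big\lfloor F_<+wq(\tfrac12+0.21\lambda)\big\rfloor.$$
Since $\lambda q\ge200$, this rank is at most $z-0.19\lambda qw$ if $c$ is low, and at least $z+0.19\lambda qw$ if $c$ is high.

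Put $F'=2\max\{z,F_0-z\}\ge F_0$. From $qw/2\le z\le F_0-0.29qw$ we get
$$F'\le(2.04r-0.58)qw\le1.5(2r-1)qw\le n,$$
and therefore $\varepsilon F'\le\frac3{16}\lambda qw<0.19\lambda qw$.

We now define a guess, "low" or "high", from $O_c$.

- For Rank and All, guess "high" if the estimated rank of the query in $f^{(j)}$ exceeds $z$.
- For Median, use linearity to add mass $|F_0-2z|$ at coordinate $0$ if $2z\le F_0$, and at coordinate $U-1$ otherwise. The new mass is $F'$. The new rank of the query minus $F'/2$ equals the old rank minus $z$. Guess "high" if the reported median is smaller than the query.

Call $c$ *misjudged* if it is low and the guess is "high", or it is high and the guess is "low". By the bounds above, this happens only if the sketch fails.

*A lower bound on $\sum_cD_c$.* For Rank and Median, let $E_c$ be the event that the guess for $c$ is "high". For All, let $E_c$ be the event that the guess for $c$ is "high" and no earlier cell of the same layer is misjudged. In both cases $O_c$ determines $E_c$. By Lemma 4, for large $q_0$ and small $\delta_0$,
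$$\Pr[E_c\mid\theta_c=1]\ge1-\gamma-\delta\ge\tfrac12.$$

Put $\beta_c=\Pr[E_c\mid\theta_c=0]$. For Rank and Median, $\beta_c\le\gamma+\delta$. For All,
$$\beta_c\le\gamma+2\Pr[c\text{ is the first misjudged cell of its layer}].$$
Within layer $j$ these last events are disjoint, and each implies that the sketch fails on $f^{(j)}$. So their probabilities sum to at most $\delta$.

In every case, then, the average of $\beta_c$ is at most $\gamma+2e^{-\kappa}$. Data processing gives $D_c\ge\frac12\ln(1/\beta_c)-\ln2$. By convexity, again for large $q_0$ and small $\delta_0$,
$$\frac1{Jr}\sum_cD_c\ge\frac12\ln\frac1{\gamma+2e^{-\kappa}}-\ln2=\Omega(\min\{\lambda^2q,\kappa\}).$$
With (5), this yields $s=\Omega(Jrd\min\{q,\kappa/\lambda^2\})$. The definitions of $\lambda$ and $J$ give the claim. ∎

### 3.3 Proof of the lower bound in Theorem 1

Take the median of the answers of $i$ independent copies, pointwise in the case of All. The valid answers to a query form an interval, so the failure probability becomes at most $(4\delta(1-\delta))^{i/2}=\delta^{\Omega(i)}$. At a constant-factor cost in space, we may therefore reduce it to $\min\{\delta,\delta_0\}/3$.

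**Two elementary bounds.** First, $s=\Omega(\log U)$, even without linearity. Insert one uniform item $Y$ with $\lfloor\log U\rfloor$ bits. A correct median equals $Y$, and the rank of $Y_1\cdots Y_{j-1}10\cdots0$ equals $1-Y_j$. So each bit can be recovered from the state and the earlier bits with probability at least $2/3$. Fano's inequality and the chain rule give the bound.

Second, $s=\Omega(\log(2+n))$ for linear sketches. Let $J$ be largest with $\sum_{j<J}8^j\le n$. For each $j\in[J]$, put mass $8^j$ on an independent uniform coordinate $Y_j\in\{0,1\}$. Once the heavier terms are subtracted, $Y_j$ carries more than $7/8$ of the mass. The median or the rank of $1$ then reveals $Y_j$. Apply Fano's inequality and the chain rule again.

These two bounds give $s=\Omega(\Psi)$ if $n$ or $U$ is bounded by a constant.

**Choice of parameters.** Let $\alpha>0$ be a small constant depending on $K$, and assume $n,U\ge1/\alpha$. Put
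$$r=\max\{1,\lfloor\alpha m/\Lambda\rfloor\},\qquad d_0=\lfloor\log_{100}(U/r)\rfloor.$$
Then $\alpha m/(2\Lambda)\le r\le m$, both $n/r$ and $U/r$ are at least $1/\alpha$, and $d_0=\Omega(\Lambda)$.

Let $q$ be the largest multiple of $16$ not exceeding $\min\{d_0,\ n/(3r),\ q_0m/r\}$. For small $\alpha$ we have $q\ge q_0$. Let $d=q\lfloor d_0/q\rfloor$. Then
$$rq=\Theta(m),\qquad d=\Omega(\Lambda),\qquad r100^d\le U,\qquad3rq\le n.$$
The condition $8\varepsilon(2r-1)\le1$ is clear if $r=1$. If $r>1$, then $\varepsilon r\le\alpha\sqrt KL/\Lambda\le1/16$ for small $\alpha$, by (1).

So Proposition 5 applies. It gives $s=\Omega(\Psi)$ provided $\varepsilon^2r^2q=O(\kappa)$, that is, provided $\varepsilon^2rm=O(\kappa)$.

If $r=1$, then $\varepsilon^2rm\le t$. If $r>1$, then $\varepsilon^2rm\le\varepsilon^2m^2/\Lambda\le tL/\Lambda=O(t)$. This settles Rank and Median, where $t=O(\kappa)$. For All there are two cases.

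- If $r^2>1/(\varepsilon^2L)$, then again $t=O(\kappa)$.
- Otherwise, $m=O(r\Lambda)$ and (2) give $\varepsilon^2rm=O(\varepsilon^2r^2L)=O(1)$.

**General streaming algorithms.** For Median and All, reduce the failure probability as above and apply Theorem A. For Rank, follow [HJLY] and first place the query in an extra coordinate, stored modulo $U+1$. The extra $O(\log U)$ bits are absorbed, by the first elementary bound. Restrict the resulting sketch to the original coordinates, and add the contribution of the query at decoding time.

In each case an $S$-bit algorithm yields an $O(S)$-bit linear sketch, so $S=\Omega(\Psi)$. Since $1/\delta\le(2+U)^K$, only streams of length $\mathrm{poly}(nU)$ are needed. ∎

## 4. The upper bound

We use fully random hashing and shorten the seed at the end. In Sections 4.1 and 4.2, $m$ and $t$ are arbitrary positive integers and $\tau=F/m$. The sketches record $F$ exactly, so we may assume $F>0$.

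The first lemma is a deterministic form of the fingerprinting in [HJLY].

**Lemma 6.** Suppose $D$ integer linear counters have final absolute values summing to at most $N$, where $N\ge1$ is an integer. Then they can be recovered from a linear sketch with
$$O\big(\min\{D\log(2+N/D),\ N\log(2+D/N)\}\big)$$
bits.

*Proof.* There are at most $W=\binom{2D+N}N$ possible counter vectors, and $W>2N$. Take a prime $p\in(W^2,2W^2]$. A random linear form modulo $p$ agrees on two distinct such vectors with probability $1/p$. So some form is injective on them. Store its value, using $O(\log W)$ bits. ∎

### 4.1 The tree sketch

**Proposition 7.** Let $h\ge0$ be the least integer with $m2^h\ge U$. There is a linear sketch of $O(m(h+t)\log(2+n/m))$ bits that answers any fixed rank or quantile query with rank error $O(\tau\sqrt{(h+t)t})$ and failure probability $O(2^{-t})$.

Pad the universe to size $m2^h$ and split it into $m$ blocks. Build the binary tree of dyadic intervals over each block. Below each leaf, hang a path of $h+t+1$ further nodes, all representing the same singleton.

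Let $y_v$ be the mass of node $v$. Put $H=2h+t+2$ and $B=mH$. Each coordinate lies in $H$ nodes, so
$$\sum_vy_v=HF=B\tau.$$
The sketch stores three things:

1. The masses of the $m$ blocks.
2. The counters $c_i=\sum_{g(v)=i}y_v$, for a fixed map $g$ from nodes to $[128B]$, chosen below.
3. The counters $C_i=\sum_{\pi(v)=i}\sigma_vy_v$, for a random map $\pi$ from nodes to $[b]$, where $b=5120B$, and independent random signs $\sigma_v$.

There are $\Theta(B)$ counters, and their absolute values sum to at most $(2H+1)n$. Lemma 6 gives the space bound.

Call a set of nodes in a forest *closed* if it contains all ancestors of its members. A forest with $i$ roots and at most two children per node has at most $2^i4^j$ closed sets of size $j$. Indeed, it suffices to specify which roots are present, and then which children of each present node are present.

**Marking the heavy nodes.** Mark $v$ if $c_{g(w)}>\tau$ for $w=v$ and for all ancestors $w$ of $v$. Since $f\ge0$, every node with $y_v>\tau$ is marked. The marked set is closed. Fewer than $B$ counters $c_i$ exceed $\tau$, so $g$ maps the marked set into at most $B$ buckets.

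For a random $g$, the probability that some closed set of size $2B$ is mapped into some set of $B$ buckets is at most
$$2^m4^{2B}(128e)^B128^{-2B}\le(e/4)^B<1.$$
Fix a $g$ for which this does not happen. Every larger closed set contains a closed set of size $2B$. So on every input, fewer than $2B$ nodes are marked. The marking does not depend on $\pi$ or $\sigma$.

**Estimating a list.** Let $v_1,\dots,v_\ell$ be disjoint dyadic intervals. Start a running total at $0$ and *visit* them in order. To visit a node $v$:

- If $\pi(v)\ne\pi(w)$ for every $w\ne v$ that is marked or was visited earlier, *accept* $v$ and add $\sigma_vC_{\pi(v)}$ to the total.
- Otherwise *reject* $v$ and visit its children.

**Lemma 8.** Fix the list and an integer $t'\ge1$ with $j:=\ell+t'\le h+t+1$. With probability at least $1-4\cdot2^{-t'}$, the following holds for every $i\le\ell$: the total after processing $v_1,\dots,v_i$ is within $\tau\sqrt{8jt'}$ of $y_{v_1}+\dots+y_{v_i}$.

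*Proof.* *Few nodes are rejected.* If at least $j$ nodes are rejected, the first $j$ form a closed set $Q$ in the forest rooted at $v_1,\dots,v_\ell$. There are at most $8^j$ candidates for $Q$.

Fix a candidate. Let $S\supseteq Q$ consist of the marked nodes, the nodes $v_i$, and the children of nodes in $Q$. Then $|S|\le2B+3j\le5B$. If $Q$ is the set of the first $j$ rejected nodes, each node of $Q$ shares its bucket with another node of $S$.

Reveal $\pi$ on $S\setminus Q$, and then on $Q$ one node at a time. At least half of the nodes of $Q$ must land in an already occupied bucket. Each does so with conditional probability at most $5B/b=2^{-10}$. So this candidate occurs with probability at most $2^j2^{-5j}$. By a union bound, $j$ or more nodes are rejected with probability at most $2^{-j}$.

Assume now that fewer than $j$ nodes are rejected. Then no appended path is rejected entirely, so the accepted nodes in the subtree of each $v_i$ partition it. There are at most $3j$ accepted nodes, and their buckets are distinct.

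*The noise has small variance.* Let $\mathcal W$ be the set of non-accepted nodes in the buckets of accepted nodes. These nodes are unmarked, so each has mass at most $\tau$. Fewer than $j$ of them were visited.

The run is determined by the buckets of the marked nodes and the visited nodes. Given those, the other buckets are independent and uniform. So the unvisited nodes contribute to $\sum_{w\in\mathcal W}y_w^2/\tau^2$ a sum of independent $[0,1]$-valued variables. Its mean is at most $(3j/b)\sum_wy_w/\tau\le j$. By (3), it is at most $3j$ except with probability $2^{-j}$. In that case
$$\sum_{w\in\mathcal W}y_w^2\le4j\tau^2.$$

*The signs.* The accept and reject decisions do not depend on $\sigma$. Condition on $\pi$ and on the signs of the accepted nodes. The errors are then partial sums of $\sum_{w\in\mathcal W}\pm y_w$, with independent uniform signs. By the maximal form of Hoeffding's inequality, some partial sum exceeds $\tau\sqrt{8jt'}$ in absolute value with probability at most $2e^{-t'}$. ∎

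*Proof of Proposition 7.* A prefix is a union of whole blocks and at most $h$ disjoint dyadic intervals. So Lemma 8 with $t'=t$ handles a rank query.

For a quantile query we use a binary search, as in [HJLY]. Let $x^*\in[U]$ be least with $R(x^*+1)\ge\phi F$. The block masses identify the block of $x^*$. Descend from the root of that block. At a node with midpoint $z$, let $\hat R(z)$ be the sum of three terms:

- the exact mass before the block;
- the estimate for the list of left children skipped so far;
- a separate estimate for the current left child, as a list of length one.

Along the fixed path to $x^*$, the lists of skipped children are prefixes of one fixed list. Apply Lemma 8 to that list with $t'=t$. Apply it also to each of the $h$ left children along the path, with $t'=t+\lceil\log(h+1)\rceil$. With probability $1-O(2^{-t})$, all estimates $\hat R(z)$ along the path have error at most a known bound
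$$\eta=O\big(\tau\sqrt{(h+t)t}+\tau(t+\log(h+1))\big)=O\big(\tau\sqrt{(h+t)t}\big).$$

If $|\hat R(z)-\phi F|\le\eta$, output $\min\{z,U\}-1$, which has rank error at most $2\eta$. Otherwise go left if $\hat R(z)>\phi F$, and right if not. This step stays on the path to $x^*$. If a leaf is reached, output it; it equals $x^*$. ∎

### 4.2 The sampling sketch

The next sketch is a smoothed variant of the priority sketch of [HJLY], with geometric sampling levels as in [IW]. Call an interval $I$ *$\nu$-light* if $\sum_{u\in I}\min\{f_u,\tau\}\le\nu\tau$.

**Proposition 9.** Let $t\le\nu\le m$. There is a linear sketch of $O(m(\nu+\log U)\log(2+n/m))$ bits that outputs a vector $\hat f\ge0$ with the following property. For each fixed $\nu$-light interval $I$, with probability $1-O(2^{-t})$, all subintervals $I'\subseteq I$ satisfy
$$|\hat f(I')-f(I')|=O(\tau\sqrt{\nu t}).$$

*Proof.* Let $J\ge0$ be the least integer with $2^J\ge2n/m$. Draw independent levels $j_u\in\{0,\dots,J\}$ with $\Pr[j_u\ge j]=2^{-j}$ for $j\le J$. Put $p_u=2^{j_u}f_u$.

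Store $F$ and a CountSketch of $p$ with $32m$ columns and $r=\lceil C_0(\nu+\log U)\rceil$ rows, where $C_0$ is a large constant. The absolute values in each row sum to at most $2^Jn$. Lemma 6 gives the space bound.

Define the continuous function
$$\chi(z)=\begin{cases}0&z\le\tau,\\2(z-\tau)&\tau\le z\le2\tau,\\z&z\ge2\tau,\end{cases}$$
and put $\omega(z)=\chi(z)-2\chi(z/2)$. The function $\omega$ is a nonnegative tent of height $2\tau$ supported on $[\tau,4\tau]$. Both functions are $2$-Lipschitz. Put
$$\Phi_j(z)=\chi(2^{-j}z)+\sum_{i=1}^j\omega(2^{i-j}z).$$
Each $\Phi_j$ is nonnegative and $4$-Lipschitz, and vanishes for $z\le\tau$. The output is $\hat f_u=\Phi_{j_u}(\hat p_u)$.

*Sampling error.* The variables $Y_u=\Phi_{j_u}(p_u)$ are independent. By telescoping,
$$\mathbb EY_u=\chi(f_u)+\sum_{i=1}^J2^{-i}\omega(2^if_u)=2^{-J}\chi(2^Jf_u)=f_u.$$
The last step holds because either $f_u=0$ or $2^Jf_u\ge2\tau$.

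At most two of the terms $\omega(2^if_u)$ are nonzero, so $Y_u-\chi(f_u)\in[0,4\tau]$. Hence $\operatorname{Var}Y_u\le16\tau\min\{f_u,\tau\}$. By the maximal form of Bernstein's inequality, with probability $1-O(2^{-t})$, all subintervals $I'\subseteq I$ satisfy
$$|Y(I')-f(I')|=O(\tau\sqrt{\nu t}+\tau t)=O(\tau\sqrt{\nu t}).$$

*Sketching error.* Put $W_u=\min\{1,p_u^2/\tau^2\}$. Since $\Pr[p_u\ge z]\le f_u/z$ for $z>0$, we have $\mathbb EW_u\le2\min\{f_u,\tau\}/\tau$. By (3), with probability $1-O(2^{-t})$,
$$\sum_{u\in[U]}W_u\le8m\qquad\text{and}\qquad\sum_{u\in I}W_u\le8\nu.$$
Fix such a $p$. Then $\|p^{\rm tail}\|_2^2\le8m\tau^2$, so Theorem B gives
$$\Pr\big[|\hat p_u-p_u|>\tfrac\tau2\sqrt{x/r}\big]\le2e^{-\Omega(x)}\qquad(0<x\le r).\tag{6}$$

Take $x=r$ and a union bound. With probability $1-O(2^{-t})$, every $|\hat p_u-p_u|$ is at most $\tau/2$. Then $\hat f_u=Y_u=0$ whenever $p_u\le\tau/2$. Let $S$ be the set of $u\in I$ with $p_u>\tau/2$, so that $|S|\le32\nu$. On this event,
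$$\sum_{u\in I}|\hat f_u-Y_u|\le4\sum_{u\in S}\xi_u,\qquad\xi_u=\min\{|\hat p_u-p_u|,\ \tau/2\}.$$
By (6), $(\mathbb E\xi_u^t)^{1/t}=O(\tau\sqrt{t/r})$. Minkowski's and Markov's inequalities now bound the right side by $O(\nu\tau\sqrt{t/r})=O(\tau\sqrt{\nu t})$, except with probability $2^{-t}$. ∎

### 4.3 Proof of the upper bound in Theorem 1

Let $m$ and $t$ again be as in Theorem 1. If $m=\min\{n,U\}$, store $f$ exactly by Lemma 6. This takes $O(\Psi)$ bits.

Otherwise $1/\varepsilon\le m<U$. Let $C$ be a large constant. We use the sketches above with parameters
$$t'=\lceil Ct\rceil,\qquad m'=\lceil C^3m\rceil,\qquad\tau=F/m'.$$
By (1), it suffices to use $O(mL\log(2+n/m))$ bits. In the error and failure bounds below, the implicit constants do not depend on $C$. Taking $C$ large will give error at most $\varepsilon F/2$ and failure probability at most $\delta/2$.

**Case 1: $m=t/\varepsilon^2$.** Then $\varepsilon^2\ge t/L$, so $m\le L$ and $\log U=O(L)$. Apply Proposition 9 with $\nu=m'$ and $I=[U]$. The space is as required. With probability $1-O(2^{-t'})$, all ranks have error $O(F\sqrt{t'/m'})=O(\varepsilon F/C)$.

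This solves All and Rank. For Quantile, return the least $x\in[U]$ with $\hat f([0,x])\ge\phi F$, or $U-1$ if there is none.

**Case 2: $m=\sqrt{tL}/\varepsilon$, for Rank and Quantile.** Apply Proposition 7. Here $h=O(L)$ because $m'\ge1/\varepsilon$, so the space is as required. The error is $O(C\sqrt{tL}\,F/m')=O(\varepsilon F/C^2)$, and the failure probability is $O(2^{-t'})$.

**Case 3: $m=\sqrt{tL}/\varepsilon$, for All.** Here $\varepsilon^2\le t/L$, so $m\ge L$. Run the tree sketch and the sampling sketch independently, the latter with $\nu=\lceil C^2L\rceil$. By (2), the space is as required.

Greedily partition $[U]$ into $\nu$-light intervals. All but the last have mass at least $\nu\tau/2$. Their number $N$ therefore satisfies
$$N\le2m'/\nu+1=O(Cm/L)=O(C2^t),$$
because $m/L=\sqrt{t/(\varepsilon^2L)}\le2^t$. This partition is used only in the analysis.

With probability $1-O(N2^{-t'})$, the conclusion of Proposition 9 holds on every part, with error at most $\eta=O(\tau\sqrt{\nu t'})$. For large $C$ we have $\eta\le\nu\tau/4$. Then every part but the last has $\hat f$-mass at least $\nu\tau/4$, and $\hat f([U])=O(F)$.

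For integers $0\le i\le\hat f([U])/(\nu\tau)$, let the *anchor* $x_i$ be the least $x$ with $\hat f([0,x))\ge i\nu\tau$. There are $O(C2^t)$ anchors, and they are independent of the tree sketch. So with probability $1-O(C2^{t-t'})$, the tree sketch estimates every $R(x_i)$ within $O(\varepsilon F/C^2)$.

Given a query $x$, put $i=\lfloor\hat f([0,x))/(\nu\tau)\rfloor$, so that $x_i\le x$. Answer with the tree estimate of $R(x_i)$ plus $\hat f([x_i,x))$. Since $\hat f([x_i,x))<\nu\tau$, the interval $[x_i,x)$ meets at most five parts. The error is therefore at most
$$O(\varepsilon F/C^2)+5\eta=O(\varepsilon F/C)$$
for all $x$ simultaneously. The total failure probability is $O(C2^{t-Ct})$, which is at most $\delta/2$ for large $C$.

**The seed.** We use Newman's argument [N]. Round $\phi$ down to a multiple of $\varepsilon/2$, which adds at most $\varepsilon F/2$ to the error. There are then at most $W=(n+1)^U\cdot O(U)$ pairs of an input and a query.

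Sample $O(\delta^{-1}\log W)$ settings of the randomness. By Chernoff and union bounds, some such list has the property that every pair fails on at most a $\delta$ fraction of the list. An index into this list takes $O(t+\log U+\log\log(4n))$ bits. This is $O(\Psi)$, since $t=O(\log U)$ and $\Psi\ge\max\{\log U,\log n\}$.

This completes the proof of Theorem 1. ∎

## References

- [BCDH] R. Baraniuk, V. Cevher, M. Duarte, C. Hegde. Model-based compressive sensing. *IEEE Trans. Inf. Theory*, 2010.
- [BKMNS] J. Bulánek, R. Kumar, R. Meka, J. Nelson, T. Sarlós. A matrix factorization approach in turnstile streaming. arXiv:2607.28819, 2026.
- [CCF] M. Charikar, K. Chen, M. Farach-Colton. Finding frequent items in data streams. *Theoret. Comput. Sci.*, 2004.
- [CM] G. Cormode, S. Muthukrishnan. An improved data stream summary: the Count-Min sketch and its applications. *J. Algorithms*, 2005.
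- [HJLY] Y. S. Hu, C. Jiang, Y. Liu, H. Yu. Tight bounds for rank estimation in turnstile streams. arXiv preprint, November 2026.
- [HLPS] U. Hadar, J. Liu, Y. Polyanskiy, O. Shayevitz. Communication complexity of estimating correlations. *STOC*, 2019.
- [IW] P. Indyk, D. Woodruff. Optimal approximations of the frequency moments of data streams. *STOC*, 2005.
- [JLY] C. Jiang, Y. Liu, H. Yu. Turnstile streaming algorithms might (still) as well be linear sketches, for polynomial-length streams. arXiv:2604.22052, 2026.
- [LWYC] G. Luo, L. Wang, K. Yi, G. Cormode. Quantiles over data streams: experimental comparisons, new analyses, and further improvements. *VLDB Journal*, 2016.
- [MP] G. Minton, E. Price. Improved concentration bounds for Count-Sketch. *SODA*, 2014. arXiv:1207.5200.
- [MWY] M. Molinaro, D. Woodruff, G. Yaroslavtsev. Beating the direct sum theorem in communication complexity with implications for sketching. *SODA*, 2013.
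- [N] I. Newman. Private vs. common random bits in communication complexity. *Inf. Process. Lett.*, 1991.
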